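\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pt}{\ensuremath{p_\perp}}

\begin{document}

\title{Forward-Backward Correlations as Exact Probes of the\\ Source Content of Minimum-Bias Events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forward-backward (FB) correlations respond to the mixture of production mechanisms in minimum-bias events, but converting that response into numbers has required an event generator or a restrictive ansatz. We determine what the FB multiplicity distribution fixes by itself. We consider superposition models with several resolved types of source, unknown fragmentation and an arbitrary joint distribution of source numbers. A linear combination of source numbers is determined for every such fragmentation if and only if it is constant along each direction in which the numbers obey a Poisson, binomial or negative binomial recursion. It follows that the diffractive fraction, the distribution of the number of multiple parton interactions and the emission of one interaction are determined simultaneously, in particular for all eikonal number distributions of bounded opacity. For independently oriented interactions, we also express their absolute mean number in closed form through azimuth-dependent FB moments of order at most five.
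\end{abstract}

\section{Introduction}

The particles of a minimum-bias event come from several mechanisms at once: beam remnants, a first scattering with its radiation, multiple parton interactions (MPI), or diffractive dissociation. Different mixtures can give the same inclusive spectra, so the mixture has to be inferred from correlations.

Wraight and Skands \cite{WS} showed with \textsc{Pythia} simulations that the FB coefficient $b$, and its azimuth-dependent or ``twisted'' variants, are sensitive to the relative strengths of these mechanisms. They also pointed out two obstacles. The value of $b$ changes with the bin size and the \pt\ cut, and it rises when diffractive events are mixed in. FB correlations have since been measured by ATLAS \cite{ATLAS} and, including the azimuthal dependence, by ALICE \cite{ALICE}.

Analytical work has followed three lines. The first relates the data to source fluctuations. For identical strings with no other component, Vechernin identified the pedestal of the twisted correlation with the relative variance of the string number \cite{Vech}. Bialas and Zalewski treated several source types with multinomial emission, and counted the constraints that multi-bin moments impose \cite{BZ}. Second moments do not in general give a unique decomposition \cite{YKBO}.

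The second line removes the source-number distribution by means of strongly intensive quantities \cite{GG,Sang,BO}. Andronov recently found a complete set of these, which fixes the generating function of a source up to an outer composition \cite{Andr}. If one count is independent of the others within a source, Sangaline's cumulants give the source cumulants up to normalization \cite{Sang}. This settles the special case of our problem with one source type and nothing else in the event.

The third line constructs estimators of the number of MPI \cite{seeds,Corm}. They are proportional to that number, with a constant that has to be supplied by a model.

Here we ask whether the data fix the whole decomposition when none of its parts is known. General mixtures of product distributions need three independent regions to be identified \cite{HZ,AMR}. We show that two regions suffice for superposition models, and we find all the exceptions. The statement is a nonlinear analogue of Reiers\o l's theorem on regression with errors in both variables, where the exception is the normal distribution \cite{Rei}. The proof borrows the idea of root decomposition used for automorphisms of toric varieties and Reinhardt domains \cite{Dem,Sun}. To our knowledge, Theorems 1--3 are new.

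Section \ref{sec:models} defines the models, and section \ref{sec:sel} treats cuts and triggers. Section \ref{sec:incl} explains why the usual observables are insufficient. Section \ref{sec:fb} contains the results, and section \ref{sec:concl} discusses their scope.

\section{Source Models and Parameters}\label{sec:models}

\subsection{Sub-Process Composition}

Let $n_F$ and $n_B$ be the vectors of multiplicities in the bins of a forward and a backward region. The bins may be in $\eta$, in \pt\ or in particle species. The data are summarized by
\begin{equation}
G(u,v)=\av{e^{u\cdot n_F+v\cdot n_B}},\qquad \Phi=\ln G .
\end{equation}

Each event contains one \emph{base}, taken from classes $0,\dots,C$. A base represents, for example, the remnants and first scattering, or a diffractive system. The event also contains $N_k$ \emph{sources} of type $k=1,\dots,m$. With $I_c$ the indicator of class $c$, we call
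\[
Z=(I_1,\dots,I_C,N_1,\dots,N_m)\in\mathbb N^d,\qquad d=C+m,
\]
the \emph{composition} of the event. Its distribution $p_z$ is arbitrary.

Given $Z$, the base and the sources emit independently, with laws that depend only on their class or type. The forward emission of each is independent of its backward emission. Correlations within a region, such as those from showers and decays, are unrestricted. An interaction with an FB correlation of its own is represented as a mixture of types, and any emission law with bounded multiplicities is such a finite mixture.

Cumulant generating functions of independent emitters add, so
\begin{equation}\label{eq:model}
G(u,v)=e^{f_0(u)+g_0(v)}\,M\big(f(u)+g(v)\big),\qquad
M(t)=e^{K(t)}=\sum_z p_z\,e^{z\cdot t}.
\end{equation}
Here $f_0$ is the forward cumulant generating function of class 0. The $d$ components of $f$ are those of the other classes minus $f_0$, followed by those of the source types. The backward functions $g_0$ and $g$ are defined in the same way. All of $p,f_0,g_0,f,g$ are unknown. By a \emph{model} we mean a choice of them with three properties.
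\begin{itemize}
\item[(A1)] \textbf{Tails.} The generating functions of $Z$ and of all emitters are finite near the origin.
\item[(A2)] \textbf{No redundancy.} No non-zero affine function vanishes on the support of $p$. The matrix $K''$ is then positive definite.
\item[(A3)] \textbf{Resolution.} The Jacobians $Df$ and $Dg$ have rank $d$ at generic points near the origin.
\end{itemize}
For (A3) it suffices that, in each region, the mean multiplicity vectors of the source types and the differences of the class means from class 0 be linearly independent. At least $d$ bins per region are needed. Some condition of this kind is unavoidable, since otherwise the entire event could be called a base. The number $d$ need not be known, as it is the generic rank of the measurable matrix
\begin{equation}\label{eq:hess}
\Phi_{uv}=(Df)^T K''(f+g)\,Dg .
\end{equation}

We shall often use the following consequence of (A2) and the uniqueness of Laplace transforms. For an affine function $\ell$, real or complex,
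\begin{equation}\label{eq:U}
\ell(\partial)M=\sum_z\ell(z)\,p_z\,e^{z\cdot t}=0\ \text{ on an open set}\quad\Longrightarrow\quad \ell=0 .
\end{equation}

\subsection{Katz Directions}

Set $p_z=0$ outside $\mathbb N^d$. We call a non-zero $\lambda\in\mathbb Z^d$ a \emph{Katz direction} of $p$ if there are non-zero affine functions $\ell_1,\ell_2$ such that
\begin{equation}\label{eq:katz}
\ell_1(z)\,p_z=\ell_2(z+\lambda)\,p_{z+\lambda}\qquad\text{for all }z\in\mathbb Z^d .
\end{equation}
The name refers to the classical one-dimensional recursion \cite{Katz}. If $\lambda$ is a Katz direction then so is $-\lambda$.

\begin{lemma}\label{lem:normal}
Let $\lambda$ be a Katz direction with a positive component. After a common rescaling of $\ell_1$ and $\ell_2$, there are a constant $\theta<1$ and an affine function $\kappa$, constant along $\lambda$, with the following property. If $z'$ is the lowest support point on a line $z'+\mathbb Z\lambda$, then $\ell_2(z'+j\lambda)=j$ and
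\begin{equation}\label{eq:line}
\sum_{j\ge0}p_{z'+j\lambda}\,s^j=p_{z'}\,E(s)^{\kappa(z')},\qquad E(s)=(1-\theta s)^{-1/\theta},
\end{equation}
where $E(s)=e^s$ if $\theta=0$.
\end{lemma}

\begin{proof}
Every line that meets the support has a lowest support point $z'$, because $Z\in\mathbb N^d$. Equation (\ref{eq:katz}) at $z=z'-\lambda$ gives $\ell_2(z')=0$. If $\ell_2$ were constant along $\lambda$, it would therefore vanish on the whole support, against (A2). Normalize its increment along $\lambda$ to one. Let $\theta$ be the increment of $\ell_1$, and put $\kappa=\ell_1-\theta\ell_2$. The recursion becomes $(j+1)p_{z'+(j+1)\lambda}=(\kappa+\theta j)p_{z'+j\lambda}$, whose solution is (\ref{eq:line}). By (A2) some support point has $j>0$, so some line has $\kappa>0$. On that line (A1) requires $\theta<1$.
\end{proof}

Along a Katz direction, $p$ is thus Poisson ($\theta=0$), binomial ($\theta<0$) or negative binomial ($\theta>0$). For $d=1$ the function $\ell_2$ has a single zero, so only one line is occupied. If also $p_0,p_1>0$, a Katz direction exists exactly when $p$ is one of these three distributions.

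A \emph{count} is an affine function $c\cdot Z+c_0$ of the composition. We call it \emph{rigid} if $c\cdot\lambda=0$ for every Katz direction $\lambda$.

\section{Selection Procedure}\label{sec:sel}

A \pt\ cut, a change of bin size, or independent track losses and migrations within a region alter $f_0,g_0,f,g$ and leave $p$ unchanged. These functions are treated as unknown throughout. Whatever we determine about $p$ therefore needs no correction for such effects, provided the resolution conditions still hold after the cuts.

A trigger that is independent of $(n_F,n_B)$ at fixed $Z$ only reweights $p_z$. The results then describe the triggered sample, and their hypotheses must hold for that sample. A requirement on $n_F$ or $n_B$ themselves generally spoils (\ref{eq:model}), so events with empty regions must be kept.

\section{Inclusive Distributions}\label{sec:incl}

The distribution in one region carries no information on the composition, because it can be assigned entirely to the base. The coefficient $b$ adds only one number. Let $\kappa_{ij}$ be the joint cumulants of one forward and one backward bin, so that $b=\kappa_{11}/\kappa_{20}$. For symmetric bins, one class and one source type,
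\begin{equation}
\frac{\kappa_{11}}{\av{n_F}\av{n_B}}=\frac{\mathrm{Var}\,N}{\big(\av N+f_0'(0)/f'(0)\big)^2}.
\end{equation}
This is the pedestal of \cite{Vech} if there is no base. With an unknown base it no longer gives the relative variance of $N$. Each further class adds terms to $\kappa_{11}$ through (\ref{eq:hess}), which is the mixing effect seen in \cite{WS}.

\section{Forward-Backward Correlations}\label{sec:fb}

We begin with an explicit inversion for one source type. We then prove the general result and apply it to a sample with diffraction. Finally we use the azimuthal structure to obtain an absolute normalization from moments of low order.

\subsection{One Source Type}

Take $d=1$ and one bin per region. The base drops out of $\Phi_{uv}=K''f'g'$. The factors $f'$ and $g'$ then drop out of
\begin{equation}\label{eq:rho}
\varrho(u,v)\equiv\frac{\partial_u\partial_v\ln\Phi_{uv}}{\Phi_{uv}}
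=\frac{K''K''''-K'''^{\,2}}{K''^{\,3}}\bigg|_{t=f(u)+g(v)} .
\end{equation}
The measurable function $\varrho$ depends on $f+g$ alone. If it is not constant, then
\begin{equation}\label{eq:ratio}
f'(u)/g'(v)=\varrho_u/\varrho_v ,
\end{equation}
which fixes $f$ and $g$ up to one common factor. The quotient $\Phi_{uv}/(f'g')$ then gives $K''$, and so the distribution of $N$ up to shift and scale.

As an example, the logarithmic derivative of (\ref{eq:ratio}) is $f''/f'=\varrho_{uu}/\varrho_u-\varrho_{uv}/\varrho_v$. At the origin we also have $\kappa_{21}/\kappa_{11}=f'K'''/K''+f''/f'$. For symmetric bins ($f=g$) with $\varrho_u(0,0)\neq0$, the skewness of $N$ is therefore
\begin{equation}\label{eq:skew}
\gamma_1(N)=\frac1{\sqrt{\kappa_{11}}}\left(\frac{\kappa_{21}}{\kappa_{11}}-\frac{\varrho_{uu}-\varrho_{uv}}{\varrho_u}\right)_{u=v=0}.
\end{equation}
This uses cumulants of the ordinary FB histogram up to order six.

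The right side of (\ref{eq:rho}) is, up to convention, the Hessian curvature of the exponential family generated by $p$. It is constant exactly for the families with quadratic variance function \cite{Morris,Mol,TY}. The next theorem shows that the failure of the inversion in the Katz case is a true ambiguity of the data.

\subsection{Physical Sources of Correlations}

\begin{theorem}\label{thm:main}
(i) Suppose that two models give the same $G$. Then they have the same $d$, and there is a linear bijection between their rigid counts, fixing the constants, such that corresponding counts have the same joint distribution with $(n_F,n_B)$.

(ii) Let $p$ satisfy (A1) and (A2), take a count that is not rigid, and let each region have at least $d$ bins. Then there are two models with the same $G$, the first with composition law $p$, such that no count of the second has the same joint distribution with $(n_F,n_B)$ as the given count.
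\end{theorem}

By linearity, (i) holds for all rigid counts jointly. If $p$ has no Katz direction, the data thus fix the probability and the emission law of every composition, up to an affine relabelling.

The proof uses the first-order equations satisfied by $M(x+y)$. Let $x$ and $y$ range over small open balls in $\mathbb R^d$, with $x+y$ in the interior of the domain of $M$. Let $\mathcal L$ be the space of pairs of operators with analytic coefficients,
\[
X=\xi(x)\cdot\partial_x+\xi_0(x),\qquad Y=\zeta(y)\cdot\partial_y+\zeta_0(y),
\]
for which $XM(x+y)=YM(x+y)$.

\begin{lemma}\label{lem:roots}
The operators $X$ that occur in $\mathcal L$ are finite sums of terms $e^{\lambda\cdot x}\ell(\partial_x)$, with $\ell$ affine and $\lambda$ either zero or a Katz direction. Every term with $\lambda=0$ occurs by itself, and so does a non-zero term for each Katz direction.
\end{lemma}

\begin{proof}
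Dividing the defining equation by $M$ gives
\begin{equation}\label{eq:kill}
\big(\xi(x)-\zeta(y)\big)\cdot\nabla K(x+y)+\xi_0(x)-\zeta_0(y)=0 .
\end{equation}
Differentiate in $y$ at a fixed point $y_0$. Since $K''$ is invertible, this expresses $\xi$ linearly through the values and first derivatives of $\zeta,\zeta_0$ at $y_0$. Equation (\ref{eq:kill}) then gives $\xi_0$, and $X$ determines $Y$ by (\ref{eq:U}). Hence $\mathcal L$ has finite dimension.

Applying $\partial_{x_k}-\partial_{y_k}$ to (\ref{eq:kill}) shows that $\mathcal L$ is invariant under
\[
(\xi,\xi_0,\zeta,\zeta_0)\mapsto(\partial_k\xi,\partial_k\xi_0,-\partial_k\zeta,-\partial_k\zeta_0).
\]
The coefficients therefore solve linear differential equations with constant coefficients in each variable. They are finite sums of polynomials times complex exponentials, and in particular they are entire.

The identity $XM=YM$ now continues to all complex $(x,y)$ with $\mathrm{Re}(x+y)$ in the interior of the domain of $M$, which is a convex set. Because $Z$ has integer components, the shift $x_k\to x_k+2\pi i$ changes neither $M$ nor $YM$. By (\ref{eq:U}), applied at fixed $x$, it does not change $\xi$ or $\xi_0$. An exponential polynomial with these periods is a finite combination of $e^{\lambda\cdot x}$, $\lambda\in\mathbb Z^d$, with constant coefficients. The same argument applies to $Y$, so
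\[
X=\sum_\lambda e^{\lambda\cdot x}\ell_{1,\lambda}(\partial_x),\qquad
Y=\sum_\lambda e^{-\lambda\cdot y}\ell_{2,\lambda}(\partial_y).
\]
Comparing coefficients of $e^{(z+\lambda)\cdot x+z\cdot y}$ shows that $XM=YM$ is equivalent to (\ref{eq:katz}) for each pair $(\ell_{1,\lambda},\ell_{2,\lambda})$. By (A2), one member of such a pair is zero only if the other is. All the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Mark the second model by tildes. Choose a point $(u_0,v_0)$ near the origin where all four Jacobians have full rank. Near this point, (\ref{eq:hess}) has rank $d$, left kernel $\ker Df$ and right kernel $\ker Dg$. Hence $\tilde d=d$, $\ker D\tilde f=\ker Df$ and $\ker D\tilde g=\ker Dg$.

By the constant rank theorem, $\tilde x=\tilde f(u)$ is locally an invertible analytic function of $x=f(u)$. Likewise $\tilde y=\tilde g(v)$ is such a function of $y=g(v)$. Setting $v=v_0$ in $G=\tilde G$ shows that $f_0-\tilde f_0$ depends on $u$ only through $x$, and similarly for $g_0-\tilde g_0$. Thus
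\begin{equation}\label{eq:gauge}
\tilde M(\tilde x+\tilde y)=\rho(x)\,\sigma(y)\,M(x+y),\qquad \rho=e^{f_0-\tilde f_0},\quad\sigma=e^{g_0-\tilde g_0}.
\end{equation}
The map $(X,Y)\mapsto(\rho X\rho^{-1},\sigma Y\sigma^{-1})$, followed by the change of variables, is therefore a linear bijection from $\mathcal L$ to $\tilde{\mathcal L}$. It preserves commutators and constants.

Consider those $X$ that commute with every forward operator in $\mathcal L$. They commute with all $\partial_{x_k}$, so they have the form $c\cdot\partial_x+c_0$ with constant $c,c_0$. Moreover
\[
[\,c\cdot\partial_x,\;e^{\lambda\cdot x}\ell(\partial_x)\,]=(c\cdot\lambda)\,e^{\lambda\cdot x}\ell(\partial_x).
\]
By Lemma \ref{lem:roots}, these operators correspond exactly to the rigid counts. The same is true in the second model, so
\[
\rho\,(c\cdot\partial_x+c_0)\,\rho^{-1}=\tilde c\cdot\partial_{\tilde x}+\tilde c_0
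\]
defines a linear bijection of rigid counts. Apply the $r$-th power of this operator to (\ref{eq:gauge}) and multiply by $e^{\tilde f_0+\tilde g_0}$. The result is
\[
\av{(c\cdot Z+c_0)^r\,e^{u\cdot n_F+v\cdot n_B}}=\av{(\tilde c\cdot\tilde Z+\tilde c_0)^r\,e^{u\cdot n_F+v\cdot n_B}}\qquad(r\ge0).
\]
It holds near $(u_0,v_0)$, and by analyticity near the origin. All joint moments therefore agree, and by (A1) they determine the joint distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Choose a Katz direction with $c\cdot\lambda\ne0$ and a positive component. Take $j=\ell_2$, $\theta$, $\kappa$ and $E$ from Lemma \ref{lem:normal}, and put $\alpha=e^{\lambda\cdot f}$ and $\beta=e^{\lambda\cdot g}$. For small $\epsilon>0$ define
\begin{align*}
\tilde f_0+z\cdot\tilde f&=f_0+z\cdot f+j(z)\ln\frac{1-\epsilon/\alpha}{1-\epsilon},\\
\tilde g_0+z\cdot\tilde g&=g_0+z\cdot g+j(z)\ln\frac{1-\theta\epsilon}{1-\theta\epsilon\beta}+\kappa(z)\ln\frac{E(\epsilon\beta)}{E(\epsilon)},\\
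\tilde p_z&=p_z\left(\frac{1-\epsilon}{1-\theta\epsilon}\right)^{j(z)}E(\epsilon)^{\kappa(z)} .
\end{align*}
The first two definitions are consistent because $j$ and $\kappa$ are affine. Summing along each line with (\ref{eq:line}), and using
\[
E(\alpha\beta)=E(\epsilon\beta)\,E\!\left(\frac{(\alpha-\epsilon)\beta}{1-\theta\epsilon\beta}\right),
\]
gives $\tilde G=G$. At $u=v=0$ this also shows that $\tilde p$ is normalized.

The new emitters must have non-negative probabilities. To ensure this, give each original emitter, in each region, a compound Poisson cumulant generating function
\[
\sum_{n\ne0}\nu_n(e^{n\cdot u}-1),\qquad \omega_n<\nu_n<2\omega_n,\qquad \omega_n=\prod_i\frac{2^{-n_i}}{(n_i+1)^2},
\]
where $n$ runs over multiplicity vectors. The mean vectors can be varied independently over open sets, so a generic choice satisfies (A3) at the origin.

The convolution $\omega*\omega$ is bounded by a constant times $\omega$. The series $\sum_n a_ne^{n\cdot u}$ with finite norm $\sup_n|a_n|/\omega_n$ therefore form a Banach algebra, up to a rescaling of the norm. This algebra contains $1/\alpha$, and its backward copy contains $\beta$. The three logarithms above thus have norm $O(\epsilon)$, and they vanish at the origin. For small $\epsilon$ every new emitter is again compound Poisson with positive weights, and (A1)--(A3) persist.

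Finally, suppose a count $\tilde c\cdot\tilde Z+\tilde c_0$ matched the given one. Then $\rho(c\cdot\partial_x+c_0)\rho^{-1}$ and $\tilde c\cdot\partial_{\tilde x}+\tilde c_0$ would agree on $\tilde M(\tilde x+\tilde y)$, and so be equal by (\ref{eq:U}). This requires $(c\cdot\partial_x)\tilde x=\tilde c$ to be constant. However,
\[
(c\cdot\partial_x)\,\tilde x=c+(c\cdot\lambda)\,\frac{\epsilon}{\alpha-\epsilon}\,\nabla j
\]
is not constant, since $c\cdot\lambda\neq0$ and $\nabla j\neq 0$.
\end{proof}

\subsection{Separating Diffraction, the First Scattering and MPI}

Consider a sample with diffractive fraction $0\le w<1$,
\begin{equation}\label{eq:mb}
G=w\,G_D+(1-w)\,G_0\sum_{N\ge0}P(N)\,G_1^N .
\end{equation}
Here $G_D$ describes diffraction, $G_0$ the first scattering with its radiation and the remnants, and $G_1$ one additional interaction. Each of the three is an unknown finite mixture of factorized emitters, so each may have long-range FB correlations of its own. The components of $G_0$ and $G_D$ are the classes. The components of $G_1$, with weights $\pi_k>0$, are the source types.

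\begin{theorem}\label{thm:mb}
Consider decompositions (\ref{eq:mb}) that satisfy (A1)--(A3), have $P(0),P(1)>0$, and in which $P$ is not Poisson, binomial or negative binomial. Among these, $G$ uniquely determines $w$, $P$, $G_0$, $G_1$ and, if $w>0$, $G_D$.
\end{theorem}

\begin{proof}
Let $I$ be the indicator of diffraction and $N=\sum_kN_k$. We first show that the rigid counts are exactly the affine functions of $(I,N)$.

Changing one source from type $k'$ to type $k$ is a Katz direction, with $\ell_1=\pi_kN_{k'}$ and $\ell_2=\pi_{k'}N_k$. Changing the class within $G_0$, or within $G_D$, is also one, with $\ell_1$ and $\ell_2$ proportional to the two class indicators. A rigid count therefore depends on $(I,N)$ only. It remains to show that no Katz direction changes $I$ or $N$. By (A2), every Katz direction joins at least one pair of support points $z$, $z+\lambda$.

Suppose $\lambda$ changes $I$. Reversing it if necessary, let $z+\lambda$ be the diffractive point. The vector $\lambda$ fixes the classes of both ends, and each diffractive class is a single point. So $z$ is the only support point whose translate is in the support, and $\ell_1$ vanishes at all other support points. Since $P$ is not binomial, it has at least three support points. In the class of $z$, each $N_k$ axis thus contains at least two support points other than $z$. Their affine hull contains $z$, so $\ell_1(z)=0$ as well. This contradicts (A2).

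Suppose next that $\lambda$ preserves $I$ and raises $N$ by $h>0$. Sum (\ref{eq:katz}) over all $z$ with $I=0$ and given $N$. This gives
\[
\bar\ell_1(N)\,P(N)=\bar\ell_2(N+h)\,P(N+h),
\]
where $\bar\ell_i(N)$ is the conditional mean of $\ell_i$. It is affine in $N$, because $N_k$ has conditional mean $\pi_kN$ and the class is independent of $N$. By Lemma \ref{lem:normal}, $\ell_2$ is non-negative on the support and positive at some support point. That point has $N\ge h$, so it is non-diffractive. Both $\bar\ell_i$ are therefore non-zero, and $P$ has a Katz direction, contrary to the hypothesis.

Now take two decompositions. By Theorem \ref{thm:main}, their spaces of rigid counts have equal dimension, so both or neither contain diffraction. Their joint laws of $(I,N,n_F,n_B)$ agree up to an invertible affine map of $(I,N)$, or of $N$ if $w=0$. The support of $(I,N)$ consists of at least three collinear points and, if $w>0$, one point off the line. The map must match the two points off the line, which fixes $w$ and $G_D$. On the line it preserves order, since the mean multiplicity increases with $N$. The two lowest points are 0 and 1 in both decompositions, so the map is the identity there. This fixes $P$, and the conditional laws at $N=0$ and $N=1$ give $G_0$ and $G_0G_1$.
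\end{proof}

The condition on $P$ holds for the eikonal distributions on which MPI models are built \cite{SvZ}. There the total number $J=N+1\geq1$ has probability proportional to $\av{\Lambda^Je^{-\Lambda}}/J!$, where the opacity $\Lambda\le\Lambda_{\max}$ is averaged over impact parameter. Hence
\[
\frac{(N+1)P(N+1)}{P(N)}=\frac{J}{J+1}\,\frac{\av{\Lambda^{J+1}e^{-\Lambda}}}{\av{\Lambda^{J}e^{-\Lambda}}}.
\]
The last ratio is non-decreasing in $J$, by the Cauchy--Schwarz inequality, and is at most $\Lambda_{\max}$. The left side is thus strictly increasing and bounded. For the three excluded distributions it would be affine in $N$.

\subsection{Twisted Correlations and the Absolute Number of Interactions}

Theorem \ref{thm:mb} fixes the scale and origin of $N$ from the support of its distribution, which involves moments of all orders. Azimuthal information does this at finite order.

Let each of $N$ sources independently have a type $k\le m$, with probability $\pi_k$, and a uniformly distributed axis $\psi$. Given $(k,\psi)$, it emits into the two regions independently, with the law at $\psi=0$ rotated by $\psi$. That law is otherwise arbitrary. There is one base class, azimuthally symmetric in each region, so $N$ now counts all oriented scatterings. We keep (A1).

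Divide each region into $m$ bins of full azimuth, and fix an integer $n\geq1$. As in subevent methods \cite{JZT}, let $q_F=\sum e^{in\phi}$, summed over the forward particles. Let $Q_F$ be the column vector of the sums $\sum e^{2in\phi}$ in the forward bins. Define $q_B$ and $Q_B$ likewise, and set
\begin{gather}
S=\Phi_{uv}=\mathrm{Cov}(n_F,n_B),\qquad W=\av{Q_FQ_B^\dagger},\\
F=\frac{\av{q_F^2\,\bar q_B^{\,2}}-\av{q_F^2\,Q_B^\dagger}\,W^{-1}\av{Q_F\,\bar q_B^{\,2}}}{2\,\av{q_F\bar q_B}^2}.\label{eq:F}
\end{gather}
These become functions of $(u,v)$ when events are weighted by $e^{u\cdot n_F+v\cdot n_B}/G$. A derivative at the origin inserts a centred multiplicity into an average. Define
\begin{equation}
\Gamma=(\nabla_vF)^TS^{-1}\,\nabla_uF,\qquad
\Delta=\frac1m\,\mathrm{Tr}\big[S^{-1}(\ln\det W)_{uv}\big]-m\,(F-1).
\end{equation}
At the origin, $F$ and $\Delta$ contain moments up to order four, and $\Gamma$ up to order five.

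\begin{theorem}\label{thm:twist}
Suppose that, at the origin, $S$ and $W$ are invertible and $\av{q_F\bar q_B}\neq0$. Then $F=\av{N(N-1)}/\av N^2$. If also $\Delta\ne0$, then
\begin{equation}\label{eq:abs}
\frac1{\av N}=1-F+\frac{\Gamma}{\Delta^2},
\end{equation}
and the same quantities near $u=v=0$ determine the whole distribution of $N$. If there is no base, then, whatever the value of $\Delta$,
\begin{equation}\label{eq:abs0}
\frac1{\av N}=1-F+\frac1{\av{n_B}^TS^{-1}\av{n_F}} .
\end{equation}
\end{theorem}

\begin{proof}
Write $\mu=\av N$, $V=\mathrm{Var}\,N$ and $\Pi=\mathrm{diag}(\pi_k)$. For one source of type $k$ at $\psi=0$, let the means of $Q_F$ and $Q_B$ be the $k$-th columns of matrices $A$ and $B$. Let the means of $q_F^2$ and $q_B^2$ be $\chi_k$ and $\chi'_k$.

Expand each moment in the contributions of the individual emitters. Terms containing the base vanish, by its azimuthal symmetry in each region. The average over the axes keeps only those terms in which the phase of every source cancels. Thus
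\begin{gather*}
W=\mu A\Pi B^\dagger,\qquad \av{q_F^2Q_B^\dagger}=\mu\,\chi^T\Pi B^\dagger,\qquad \av{Q_F\bar q_B^{\,2}}=\mu A\Pi\bar\chi',\\
\av{q_F^2\bar q_B^{\,2}}=\mu\,\chi^T\Pi\bar\chi'+2\,\av{N(N-1)}\,\av{q_F\bar q_B}^2/\mu^2 .
\end{gather*}
Since $W$ is invertible, so are $A$ and $B$. The subtraction in (\ref{eq:F}) is then exactly the one-source term $\mu\,\chi^T\Pi\bar\chi'$. This proves the first claim, which we write as
\begin{equation}\label{eq:FV}
V/\mu-1=\mu\,(F-1).
\end{equation}

The weighting by $(u,v)$ preserves the form of the model. Put $t=\ln\sum_k\pi_ke^{f_k(u)+g_k(v)}$. Then $P(N)$ acquires a factor proportional to $e^{Nt}$, and $\pi_k$ becomes $\pi_ke^{f_k+g_k-t}$. The matrix $A$ depends only on $u$, and $B$ only on $v$. Hence $\mu$, $V$ and $F$ are functions of $t$ that obey (\ref{eq:FV}) and $\mu'=V$. Also, $\ln\det W$ equals $m(\ln\mu-t)$ plus terms depending on $u$ alone or $v$ alone. Differentiating gives
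\begin{align*}
S&=V\,t_ut_v^T+\mu\,t_{uv},\\
\tfrac1m(\ln\det W)_{uv}&=(V/\mu)'\,t_ut_v^T+(V/\mu-1)\,t_{uv}=(F-1)\,S+\mu F'\,t_ut_v^T ,
\end{align*}
where the last step uses (\ref{eq:FV}) and its derivative.

We also have $S=(Df)^T\Sigma\,Dg$, where $\Sigma=V\pi\pi^T+\mu(\Pi-\pi\pi^T)$ is the covariance matrix of the $N_k$. All three factors are invertible because $S$ is. Moreover $t_u=(Df)^T\pi$, $t_v=(Dg)^T\pi$, and $\Sigma$ maps $(1,\dots,1)^T$ to $V\pi$. Therefore
\[
t_v^TS^{-1}t_u=\pi^T\Sigma^{-1}\pi=1/V .
\]
It follows that $\Delta=\mu F'/V$ and $\Gamma=F'^2/V$, so $\Gamma/\Delta^2=V/\mu^2$. Together with (\ref{eq:FV}) this is (\ref{eq:abs}).

The formula also holds near the origin. With (\ref{eq:FV}) it gives $V$ as a function of $\mu$ on an interval around $\av N$. The equation $\mu'=V(\mu)$ with $\mu(0)=\av N$ then fixes $\mu(t)$, which is the derivative of the cumulant generating function of $N$.

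Without a base, $\av{n_F}=\mu t_u$ and $\av{n_B}=\mu t_v$. Then $\av{n_B}^TS^{-1}\av{n_F}=\mu^2/V$, and (\ref{eq:abs0}) follows.
\end{proof}

These formulas use no jet shape, no multiplicity per interaction and no tracking efficiency. They also test the model, since every admissible choice of harmonic, binning and \pt\ cut must return the same $F$ and $\av N$.

\section{Conclusion}\label{sec:concl}

In resolved superposition models, the FB multiplicity distribution determines the composition of the events up to its Katz directions, and this cannot be improved without assumptions on the emitters. For a minimum-bias sample it separates diffraction, the first scattering and the additional interactions, and fixes the distribution of their number. Twisted moments give the absolute mean number of oriented interactions in closed form. The dependence on bins and cuts found in \cite{WS} is absent from these quantities, and in Theorem \ref{thm:mb} the diffractive admixture is itself determined.

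The results are exact statements about distributions under the stated assumptions. We have not tested them on simulations or data, and we have not estimated the sample sizes they require. Equations (\ref{eq:skew}) and (\ref{eq:abs}) become poorly conditioned near the Poisson, binomial and negative binomial laws, where their denominators vanish. Colour reconnection, momentum sharing between interactions and collective flow violate the independence we have assumed. Their size can be examined through the rank of (\ref{eq:hess}) and the consistency conditions following Theorem \ref{thm:twist}.

\end{document}
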